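\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\OP}{{\mathbb O}{\mathbb P}^2}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
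\newcommand{\sY}{{\mathcal Y}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\aut}{{\mathfrak{aut}}}
\newcommand{\w}{\widehat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\title[Rigidity of horospherical and two-orbit varieties]{Deformation rigidity of horospherical and two-orbit varieties of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the horospherical varieties $(B_m,\alpha_{m-1},\alpha_m)$ and $(F_4,\alpha_2,\alpha_3)$, and the non-horospherical two-orbit variety of type $F_4$, have no nontrivial smooth projective specialization. These are the remaining cases of the global rigidity problem for Pasquier's two-orbit varieties. It follows that the variety of lines on the five-dimensional quadric is the only smooth projective horospherical variety of Picard number one with a nontrivial specialization.
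\end{abstract}

\maketitle

\medskip
MSC2020: 14M27, 14J45, 32G05

\section{Introduction}

All varieties in this paper are complex. For a vector space or a vector bundle $U$, the points of $\BP U$ are the lines in $U$, and $\w S\subset U$ is the affine cone over a subvariety $S\subset\BP U$. The Lie algebra of holomorphic vector fields on a projective manifold $M$ is written $\aut(M)$.

\begin{definition}\label{d.special}
A projective manifold $X_0$ is a {\em specialization} of a projective manifold $X$ if there is a smooth projective morphism onto the unit disc whose central fiber is $X_0$ and whose other fibers are isomorphic to $X$. The specialization is {\em trivial} if $X_0\cong X$.
\end{definition}

The basic result on specializations of Fano manifolds is due to Hwang and Mok (see \cite{HM98, HM02, HM05}, and \cite[Section 1]{HL24} for the exception).

\begin{theorem}\label{t.HM}
A rational homogeneous space of Picard number one, other than the orthogonal Grassmannian $\OG(2,7)$, has only trivial specializations.
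\end{theorem}

Pasquier and Perrin \cite[Proposition 2.3]{PP10} found that $\OG(2,7)$ specializes to a nonhomogeneous variety, called $X^5$ below. It is horospherical, that is, a reductive group acts on it with an open orbit which is a torus bundle over a rational homogeneous space.

\begin{definition}\label{d.Pasquier}
{\em Pasquier's varieties} are the following Fano manifolds of Picard number one.
\begin{itemize}
\item[(i)] The horospherical varieties
$$X^1(m)=(B_m,\alpha_{m-1},\alpha_m),\ m\geq3,\qquad X^2=(B_3,\alpha_1,\alpha_3),$$
$$X^3(m,i)=(C_m,\alpha_{i+1},\alpha_i),\quad X^4=(F_4,\alpha_2,\alpha_3),\quad X^5=(G_2,\alpha_2,\alpha_1).$$
The triple $(G,\alpha,\beta)$ indicates that the two closed $G$-orbits are $Y=G/P_\alpha$ and $Z=G/P_\beta$.
\item[(ii)] The $23$-dimensional $F_4$-variety $X^6$ of lines on a general hyperplane section of the Cayley plane.
\item[(iii)] The $8$-dimensional $(G_2\times{\rm PGL}_2)$-variety $X^7$, a general linear section of codimension two of the spinor tenfold.
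\end{itemize}
\end{definition}

By \cite[Theorems 0.1 and 0.2]{Pa09}, the varieties in (i) are all the nonhomogeneous smooth projective horospherical varieties of Picard number one. The whole list consists of the projective manifolds of Picard number one on which the connected automorphism group has two orbits, both before and after blowing up the closed orbit. Pasquier and Perrin \cite{PP10} proved that all of them except $X^5$ are locally rigid. The global question, whether Theorem \ref{t.HM} extends to them, has been answered for $X^2$, $X^3(m,i)$, $X^5$ and $X^7$. We answer it in all the other cases.

\begin{theorem}\label{t.main}
Let $X$ be $X^1(m)$ with $m\geq3$, or $X^4$, or $X^6$. Then every specialization of $X$ is trivial.
\end{theorem}

We deduce this from two statements. The first one determines the variety of minimal rational tangents (VMRT, see Definition \ref{d.lines}) of a specialization.

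\begin{theorem}\label{t.vmrt}
Let $X$ be as in Theorem \ref{t.main} and let $X_0$ be a specialization of $X$. Then the VMRT of $X_0$ at a general point is projectively equivalent to that of $X$.
\end{theorem}

The second one bounds the symmetries of a manifold with this VMRT.

\begin{theorem}\label{t.aut}
Let $X$ be as in Theorem \ref{t.main}. Let $M$ be a Fano manifold of Picard number one covered by lines. Assume that the ample generators of $\Pic M$ and $\Pic X$ have the same Hilbert polynomial, and that the VMRT's of $M$ and $X$ at general points are projectively equivalent. Then $\dim\aut(M)\leq\dim\aut(X)$.
\end{theorem}

To obtain Theorem \ref{t.main}, note that $X_0$ is a Fano manifold of Picard number one, and embed the fibers by a large multiple of the anticanonical class. The Hilbert point of $X_0$ lies in the closure of the orbit of the Hilbert point of $X$ under the projective linear group, and the stabilizers of these points are $\Aut(X_0)$ and $\Aut(X)$. If $X_0\not\cong X$, its orbit has smaller dimension, so $\dim\aut(X_0)>\dim\aut(X)$. Theorems \ref{t.vmrt} and \ref{t.aut} exclude this.

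Together with the known cases, Theorem \ref{t.main} extends Theorem \ref{t.HM} to all horospherical varieties, with no new exception.

\begin{corollary}\label{c.rigid}
Let $X$ be either $X^6$ or a smooth projective horospherical variety of Picard number one different from $\OG(2,7)$. Then every specialization of $X$ is trivial. If moreover $X\neq X^5$, and one fiber of a smooth projective family over a connected complex manifold is isomorphic to $X$, then all fibers are isomorphic to $X$.
\end{corollary}

\begin{proof}
In view of Theorems \ref{t.HM} and \ref{t.main}, the first assertion has to be checked only for $X^2$, $X^3(m,i)$ and $X^5$. The last two are treated in \cite{HL21} and \cite{HL24}. A specialization of $X^2$ is a Fano ninefold of index $7$ and genus $7$. By \cite{Mu89, Me99} it is a smooth hyperplane section of the spinor tenfold, and all such sections are isomorphic to $X^2$.

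If $X\neq X^5$, then $H^1(X,T_X)=0$ by Bott's theorem and \cite{PP10}. So the points of the base with fiber $X$ form an open set. Let $b$ be in its closure. A pluri-anticanonical embedding maps a connected neighborhood of $b$ to the Hilbert scheme. A nonempty open subset is sent into the orbit of $X$, hence the whole neighborhood is sent into the closure of this orbit. Thus the fiber at $b$ is a specialization of $X$, and our open set is closed.
\end{proof}

The odd Lagrangian Grassmannians among the $X^3(m,i)$ were treated by Park \cite{Pk16} before the general result of Hwang and Li \cite{HL21}. The variety $X^7$ does have a nontrivial specialization, because the spinor tenfold has two isomorphism classes of smooth linear sections of codimension two (\cite{Ku18, BFM20}). By Corollary \ref{c.rigid}, it is the only one of Pasquier's varieties with this property.

Hong and Kim \cite{HK25} proved that the varieties in Definition \ref{d.Pasquier} (i) are recognized by their VMRT's, and their theorem could replace Theorem \ref{t.aut} for $X^1(m)$ and $X^4$. It does not give rigidity by itself, since the VMRT may jump in a smooth family, as it does from $\OG(2,7)$ to $X^5$. For $X^1(m)$ the VMRT is the rational normal scroll of type $(1,2,\ldots,2)$, which degenerates to every other smooth scroll of the same dimension and degree. We exclude these degenerations by showing that they would force a relation in $H_6(X,\Q)$ which does not hold. For $X^6$ we use no recognition theorem. We show that one additional symmetry would make the limit isomorphic to a singular variety.

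The plan of determining the VMRT of the limit first is that of Hwang and Mok, and the dimension count in Lemma \ref{l.projection} is from \cite{HM02}. Bounds on vector fields were applied to rigidity in \cite{HM05}, and the graded Lie algebras we use go back to Tanaka \cite{Ta70}. Proposition \ref{p.bound} is a weighted version, for cone structures, of \cite[Theorems 1.5 and 1.6]{HL26}. We use their argument that equality in the graded bound produces an Euler vector field.

Section \ref{s.cone} contains the general bound on symmetries. Theorem \ref{t.vmrt} is proved in Sections \ref{s.limit} and \ref{s.quadric}, and Theorem \ref{t.aut} in Section \ref{s.flat}.

\section{Infinitesimal symmetries of cone structures}\label{s.cone}

\begin{definition}\label{d.lines}
Let $M$ be a Fano manifold with $\Pic M$ generated by an ample line bundle $L$. A {\em line} on $M$ is a morphism $\BP^1\to M$ of $L$-degree one, up to reparametrization. Assume that $M$ is covered by lines and let $x\in M$ be a general point.
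\begin{itemize}
\item[(i)] Let $\sK_x$ be the space of lines with a marked point mapped to $x$, and let $\xi$ be the line bundle on $\sK_x$ of cotangent spaces at the marked point.
\item[(ii)] The {\em tangent map} $\tau_x$ sends a member of $\sK_x$ to its tangent direction in $\BP T_xM$. Its image $\sC_x$ is the {\em VMRT} at $x$. The union $\sC\subset\BP TM$ of the $\sC_x$ is the {\em cone structure} of $M$.
\item[(iii)] Let $D$ be the distribution spanned by the cones $\w\sC_x$. Put $D^1=D$ and $D^{i+1}=D^i+[D,D^i]$. The {\em symbol algebra} at $x$ is the graded Lie algebra whose piece of degree $-i$ is $D^i_x/D^{i-1}_x$.
\end{itemize}
\end{definition}

We need the following known facts.

\begin{theorem}\label{t.known}
In Definition \ref{d.lines}, the following holds.
\begin{itemize}
\item[(i)] {\rm (\cite{Ke02, HM04})} Over a dense Zariski open subset of $M$, the spaces $\sK_x$ form a smooth projective family, and $\tau_x$ is a finite morphism, birational onto $\sC_x$, with $\tau_x^*\sO(1)=\xi$.
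\item[(ii)] {\rm (\cite[Sections 1.2 and 1.3]{HM99})} If $\sK_x$ is connected, then $D$ is bracket generating, and $[\alpha,\beta]=0$ in the symbol algebra for general $\alpha\in\w\sC_x$ and all $\beta\in T_\alpha\w\sC_x$.
\item[(iii)] {\rm (\cite[Theorem 1.2]{HM01})} If $\sC_x$ is smooth, irreducible and not linear, then every biholomorphism between connected neighborhoods of general points of $M$ which preserves $\sC$ extends to an automorphism of $M$.
\end{itemize}
\end{theorem}

\begin{definition}\label{d.model}
Let $S\subset\BP U$ be a connected, linearly nondegenerate projective submanifold.
\begin{itemize}
\item[(i)] Let $\fm(S)$ be the graded Lie algebra generated by $U$ in degree $-1$, with the relations $[\alpha,\beta]=0$ for $0\neq\alpha\in\w S$ and $\beta\in T_\alpha\w S$.
\item[(ii)] When $\dim\fm(S)<\infty$, let $N(S)$ be the unipotent group with this Lie algebra, and let $\sC^S\subset\BP TN(S)$ be the union of the left translates of $S$. Write $u^L$ for the left invariant vector field determined by $u\in U$.
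\item[(iii)] For $s\in\C^*$, let $\delta_s$ be the automorphism of $N(S)$ acting by $s^i$ in degree $-i$. A vector field $v$ has {\em weight} $j$ if $\delta_s^*v=s^jv$. The generator $E$ of this action is the {\em Euler field}. It satisfies $[E,v]=jv$ for $v$ of weight $j$.
\item[(iv)] Let $\ff_j$ be the space of vector fields of weight $j$ on $N(S)$ whose local flows preserve $\sC^S$, and put $\ff(S)=\oplus_j\ff_j$. This Lie algebra contains $E$, the right invariant vector fields, and the Lie algebra of the group of linear automorphisms of $\w S$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l.projection}
Let $M$ and $S$ be as above, with $S$ linearly normal and $\dim\fm(S)=\dim M$. Suppose that $(\sK_x,\xi)\cong(S,\sO(1))$ for general $x\in M$. Then $\sC_x\subset\BP D_x$ is projectively equivalent to $S\subset\BP U$, and the symbol algebra at $x$ is $\fm(S)$.
\end{lemma}

\begin{proof}
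The tangent map is induced by a linear surjection $U\to D_x$. By Theorem \ref{t.known} (ii), this extends to a homomorphism of $\fm(S)$ onto the symbol algebra, which has dimension $\dim M$. So the homomorphism is bijective.
\end{proof}

\begin{proposition}\label{p.bound}
In Lemma \ref{l.projection}, let $x\in M$ be a general point.
\begin{itemize}
\item[(i)] We have $\dim\aut(M)\leq\dim\ff(S)$.
\item[(ii)] If some $v\in\aut(M)$ vanishes at $x$ and acts on $D_x$ by a nonzero scalar, then there is an isomorphism of germs $(M,x)\cong(N(S),1)$ sending $\sC$ to $\sC^S$.
\item[(iii)] If equality holds in {\rm (i)}, then there is such an isomorphism of germs which in addition sends $\aut(M)$ onto $\ff(S)$.
\end{itemize}
\end{proposition}

\begin{proof}
Near $x$, choose a trivialization $u\mapsto\vec u$ of $D$ by $U$ which carries $\w S$ to $\w\sC_y$ at each point $y$. The nilpotent approximation theorem (\cite[Section 5]{Be96}; it concerns Taylor expansions and applies to holomorphic fields) identifies $(M,x)$ with $(N(S),1)$ in such a way that
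\begin{equation}\label{e.approx}
\vec u=u^L+(\mbox{terms of weight}\geq0)\quad\mbox{for all }u\in U.
\end{equation}
Since $u^L$ has weight $-1$, the cone structures $\delta_s^*\sC$ form a holomorphic family whose member at $s=0$ is $\sC^S$.

Let $v\in\aut(M)$ be nonzero, with lowest weight term $v_j$. The field $s^{-j}\delta_s^*v$ preserves $\delta_s^*\sC$ and tends to $v_j$ as $s\to0$. Hence $v_j\in\ff_j$. If we filter $\aut(M)$ by the lowest weight, the associated graded space is therefore contained in $\ff(S)$. This proves (i).

For (ii), normalize $v$ so that $[v,\vec u](x)=-\vec u(x)$. For $v_j\in\ff_j$, the bracket $[v_j,u^L]$ is a section of weight $j-1$ of the distribution spanned by the fields $u^L$. Such a section vanishes if $j<0$, and is left invariant if $j=0$. A vector field commuting with all $u^L$ is right invariant, so it is zero as soon as it vanishes at $1$. As $v(x)=0$, it follows first that $v$ has no term of negative weight, and then that $v_0-E=0$. Thus
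\begin{equation}\label{e.euler}
v=E+(\mbox{terms of positive weight}).
\end{equation}
The operator ${\rm ad}\,E$ is invertible on fields of positive weight, and the eigenvalues of $E$ are positive. By the Poincar\'e--Dulac theorem, a holomorphic change of coordinates which preserves lowest weight terms transforms $v$ into $E$. In the new coordinates (\ref{e.approx}) still holds and $\delta_s^*\sC=\sC$. Letting $s\to0$ gives $\sC=\sC^S$.

In (iii), every homogeneous element of $\ff(S)$ occurs as a lowest weight term. In particular some $v\in\aut(M)$ satisfies (\ref{e.euler}). In the coordinates just constructed, the finite-dimensional space $\aut(M)$ is stable under ${\rm ad}\,E$, hence spanned by homogeneous fields. So it is contained in $\ff(S)$, and the two spaces have the same dimension.
\end{proof}

\section{Limits of the spaces of lines}\label{s.limit}

From now on $X$ is one of the varieties in Theorem \ref{t.main}.

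\begin{notation}\label{n.horo}
Let $X$ be $X^1(m)$ or $X^4$. By \cite{Pa09}, the open orbit of $\Aut(X)$ is $X\setminus Z$, it is the total space of an irreducible homogeneous vector bundle on $Y$, and scalar multiplication on this bundle extends to $X$. Fix $o\in Y$ and let $V$ be the fiber at $o$. By \cite{Ki17} and \cite[Section 4]{HK25}, the VMRT at $o$ is
$$S=\overline{\{[v+v^2\otimes w]\}}\ \subset\ \BP U,\qquad U=V\oplus(\Sym^2V\otimes W),$$
where $(\dim V,\dim W)$ is $(2,m-1)$ for $X^1(m)$ and $(3,2)$ for $X^4$. Thus $S$ is the projective bundle $\BP(\sO(-1)\oplus\sO(-2)\otimes W)$ over $\BP V$. The VMRT of $Y$ is $S'=\{[v^2\otimes w]\}$.
\end{notation}

\begin{notation}\label{n.E6}
Let $\OP\subset\BP J$ be the Cayley plane and let $\BL=E_6/P_{\alpha_3}$ be the variety of its lines, of dimension $25$ and index $9$. For $0\neq\theta\in J^*$, let $H_\theta\subset\OP$ be the hyperplane section, and let $\BL_\theta\subset\BL$ be the scheme of lines on $H_\theta$. It is the zero scheme of a section of the dual tautological bundle of rank two. For general $\theta$ it is $X^6$, which has index $8$.

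Fix a line $\BP A\subset\OP$. It determines gradations ${\mathfrak e}_6=\oplus_{i=-2}^2\fg_i$ and $J=\oplus_{j=0}^3J_j$ with $\fg_{-i}J_j\subset J_{i+j}$ and
$$J_0=A,\quad J_1=\wedge^2B,\quad\fg_{-1}=A^*\otimes\wedge^2B,\quad\fg_{-2}=\wedge^2A^*\otimes\wedge^4B,$$
where $\dim B=5$. The action of $\fg_{-1}$ on $J_0$ is the contraction, and the bracket on $\fg_{-1}$ is the exterior product. The lines of $\BL$ through $[A]$ are the pencils in the planes $\BP(A\oplus\C\,b\wedge b')$, and their tangent vectors are the tensors $\lambda\otimes(b\wedge b')$ (see \cite{LM03}).

Let $R\subset\wedge^2B$ be the kernel of a skew form of rank four. Then $\Omega=\Gr(2,B)\cap\BP R$ is the quintic del Pezzo fivefold. When $X=X^6$, we put
$$S=\BP A^*\times\Omega\ \subset\ \BP U,\qquad U=A^*\otimes R.$$
\end{notation}

In all three cases $S\subset\BP U$ is linearly normal.

\begin{lemma}\label{l.symbol}
The VMRT of $X$ at a general point is $S$, and $\dim\fm(S)=\dim X$.
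\end{lemma}

\begin{proof}
At a general point $[A]$ of $X^6=\BL_\theta$, the VMRT is the product of $\BP A^*$ with the zero set of $\theta$ on $\Gr(2,B)$. It is smooth of dimension $6$, since we are dealing with ordinary lines on a projective submanifold of index $8$. So $\theta|_{\wedge^2B}$ has rank four, which gives the first assertion. By Theorem \ref{t.known} (ii), we have $\dim\fm(S)\geq\dim X$ in all cases. We prove the opposite inequality.

In Notation \ref{n.horo}, the space of relations in $\wedge^2U$ is invariant under scalar multiplication on $V$. So it is the sum of its components in $\wedge^2V$, in $V\otimes(\Sym^2V\otimes W)$ and in $\wedge^2(\Sym^2V\otimes W)$. The vectors $v$ and $v'+2vv'\otimes w$ are tangent to $\w S$ at $v+v^2\otimes w$. They give the relations
$$[v,v']=0,\qquad[v,v^2\otimes w]=0,\qquad2[v,vv'\otimes w]-[v',v^2\otimes w]=0.$$
Polarizing the second relation and comparing with the third, we get $[v',v^2\otimes w]=0$. Hence $V$ is central, and $\fm(S)/V$ is a quotient of $\fm(S')$. Since $Y$ is associated with a long root, $\dim\fm(S')=\dim Y$ by \cite[Proposition 7]{HM02}. Thus $\dim\fm(S)\leq\dim V+\dim Y=\dim X$.

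In Notation \ref{n.E6}, Zak's theorems show that the secant lines of $\Omega^5\subset\BP^8$ fill $\BP R$, and that its tangent lines span $\wedge^2R$ (see \cite{Za93} and \cite[Section 2]{Hw01}; the latter holds whenever $2\dim\w\Omega>\dim R$). So $\lambda\otimes R$ is abelian in $\fm(S)$ for each $\lambda\in A^*$. Take a basis $e,f$ of $A^*$ and write $e_r=e\otimes r$ and $f_r=f\otimes r$. Then
$$[e_r,e_s]=[f_r,f_s]=0,\qquad[e_r,f_s]=[e_s,f_r],\qquad[e_w,f_w]=0\ \mbox{ for }w\in\w\Omega.$$
Since $\Omega$ lies on exactly five independent quadrics, the piece of degree $-2$ has dimension at most $5$. By the Jacobi identity, $[e_r,[e_s,f_t]]$ and $[f_r,[e_s,f_t]]$ are symmetric in $r,s,t$. They vanish when two arguments equal the same $w\in\w\Omega$. The corresponding cubic maps therefore vanish on all secant lines of $\Omega$, so they are zero. Thus $\dim\fm(S)\leq18+5=23$.
\end{proof}

\begin{lemma}\label{l.horoflat}
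In Notation \ref{n.horo}, every linear automorphism of $\w S$ is induced by an automorphism of $X$ fixing $o$, and $\dim\ff(S)\leq\dim\aut(X)$.
\end{lemma}

\begin{proof}
The center of a Levi factor of the stabilizer of $o$ in $G$ acts by scalars on $V$, and by nontrivial scalars on $\Sym^2V\otimes W$. Combining it with scalar multiplication on the vector bundle $X\setminus Z$, we obtain a vector field as in Proposition \ref{p.bound} (ii). So the cone structure of $X$ near $o$ is $\sC^S$. Linear automorphisms of $\w S$ act on $N(S)$ preserving $\sC^S$. By Theorem \ref{t.known} (iii), they extend to $X$, and so do the local flows of the elements of $\ff(S)$.
\end{proof}

\begin{notation}\label{n.family}
Let $X_0$ be a specialization of $X$. Taking a curve in the orbit closure in the Hilbert scheme, we may assume that $X_0$ is the fiber at $0$ of a smooth projective family $\sX\to T$ over a smooth algebraic curve, trivial over $T\setminus\{0\}$. We freely replace $T$ by a neighborhood of $0$ or by a finite cover. Homology groups of fibers near $0$ are identified by a differentiable trivialization. Let $L$ be the line bundle on $\sX$ inducing the ample generator on each fiber.

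Let $x\in X_0$ be a general point. Choose a section $\sigma$ with $\sigma(0)=x$. For $t\neq0$ near $0$, the point $\sigma(t)$ lies in the open orbit of $X_t$. All lines through the points $\sigma(t)$ are free, and lines do not break. Hence the spaces $K_t=\sK_{\sigma(t)}$ form a smooth projective family $\sK\to T$ (cf. \cite{HM98}), on which $\xi$ is relatively ample. For $t\neq0$ we have $(K_t,\xi)\cong(S,\sO(1))$.

Let $h$ be the pull-back of $\sO(1)$ under the projection of $S$ to $\BP^e=\BP V$ or $\BP A^*$. It extends to a line bundle on $\sK$, because $H^1(K_t,\sO)=H^2(K_t,\sO)=0$. The canonical class of each $K_t$ is $ch-\rho\xi$, where
$$\begin{array}{c|cccc}
X&\dim S&e&\rho&c\\ \hline
X^1(m)&m&1&m&2m-3\\
X^4&4&2&3&2\\
X^6&6&1&4&2
\end{array}$$
\end{notation}

We shall use Fujita's inequality $h^0(P,L)\leq\dim P+L^{\dim P}$ for an ample line bundle $L$ on a projective variety $P$. If equality holds and the degree is one or two, then $L$ embeds $P$ as a projective space or a quadric, respectively (\cite[Chapter I]{Fu90}).

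\begin{lemma}\label{l.fibration}
There is a fibration $\varphi:K_0\to\BP^e$ with $h=\varphi^*\sO(1)$. For $X=X^6$, its general fiber is isomorphic to $\Omega$. In the other two cases, there is a vector bundle $\sE$ on $\BP^e\times T$ such that $\sK=\BP\sE$ and $\xi=\sO_{\BP\sE}(1)$.
\end{lemma}

\begin{proof}
The manifold $K_0$ has Picard number two. Suppose that $h$ is not nef on $K_0$. By the cone theorem, it is negative on an extremal ray, and every curve in this ray has anticanonical degree at least $\rho+c$. By the Ionescu--Wi\'sniewski inequality \cite[Theorem 1.1]{Wi91}, the locus ${\rm Exc}$ of the ray and a nontrivial fiber $F$ of its contraction satisfy
$$\dim{\rm Exc}+\dim F\geq\dim S+\rho+c-1.$$
In the first two cases this gives $F=K_0$, which is impossible. In the third case the contraction must be onto a curve. The class of a fiber has square zero, so it is proportional to $h$, as one sees in $H^*(\BP^1\times\Omega)$. Then $h$ vanishes on the ray, a contradiction. Thus $h$ is nef.

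Since $h^e\neq0$ and $h^{e+1}=0$, the contraction theorem gives an extremal contraction $\varphi:K_0\to P$ with $\dim P=e$ and $h=\varphi^*h_P$, where $h_P$ is an ample line bundle. We have $h_P^e=1$: for $e=1$ because $h$ is indivisible, and for $e=2$ because $h^2\xi^2=1$. By semicontinuity $h^0(P,h_P)\geq e+1$, so $P=\BP^e$. The anticanonical class of a general fiber is $\rho\xi$. For $X^6$, this fiber is a del Pezzo fivefold of degree five, hence it is $\Omega$ by \cite[Section 8]{Fu90}.

In the other two cases the general fiber is $(\BP^{\rho-1},\sO(1))$, by the Kobayashi--Ochiai theorem. Moreover $\varphi$ is equidimensional. Indeed, if $e=2$, a divisor mapped to a point would be trivial on the contracted ray. It would then be numerically a positive multiple of $h$, contrary to $h^2\neq0$. An equidimensional fibration of a polarized manifold with such general fibers is a projective bundle (\cite[Lemma 2.12]{Fu87}). In particular $H^1(K_0,h)=0$. So $\varphi$ extends to a projective bundle $\sK\to\BP^e\times T$, and we let $\sE$ be the dual of the direct image of $\xi$.
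\end{proof}

\begin{proposition}\label{p.F4}
If $X$ is $X^4$ or $X^6$, then $(K_0,\xi)\cong(S,\sO(1))$.
\end{proposition}

\begin{proof}
Let $X=X^4$. The bundle $F=\sE_0^*(-2)$ on $\BP^2$ is a limit of $\sO(-1)\oplus\sO^2$. Since $\xi$ is ample, its splitting type on any line is $(0,0,-1)$ or $(1,-1,-1)$. By semicontinuity, $h^0(F)\geq2$ and there is a nonzero map $F\to\sO(-1)$. If this map vanished at a point, its restriction to a general line through that point would be a nonzero map to $\sO(-2)$. So it is surjective. Its kernel $F'$ has rank two, $c_1=c_2=0$ and $h^0(F')\geq2$.

A nonzero section of $F'(-1)$ would have a zero, because $c_2(F'(-1))=1$. This would give a nonzero map $\sO(2)\to F$ on a general line through the zero. Hence $h^0(F'(-1))=0$. A nonzero section of $F'$ therefore has a finite zero scheme, which is empty since $c_2(F')=0$. It follows that $F'\cong\sO^2$ and $F\cong\sO(-1)\oplus\sO^2$.

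Let $X=X^6$ and put $\eta=\xi-h$. The curves $\BP^1\times\{{\rm pt}\}$ in $K_t$ have $\xi$-degree one. So their limits are irreducible rational curves covering $K_0$, of $h$-degree one and $\eta$-degree zero. Take an irreducible normal projective parameter space $\sV$ of such curves which cover $K_0$. Parametrizing them by $\varphi$, we get a surjective morphism $\sV\times\BP^1\to K_0$ over $\BP^1$. The pull-back of $\eta$ comes from $\sV$, and on $\sV\times\{{\rm pt}\}$ it agrees with the pull-back of $\xi$. Hence $\eta$ is nef.

Now $K_0$ is Fano, since its anticanonical class is $2\xi+2\eta$. As $\eta^5\neq0$ and $\eta^6=0$, the class $\eta$ defines a contraction $\psi:K_0\to\Omega'$ onto a normal fivefold. A general fiber of $\psi$ is one of the curves above. The morphism $(\varphi,\psi):K_0\to\BP^1\times\Omega'$ is thus birational, and it is finite because $\xi=h+\eta$ is ample. So it is an isomorphism, and $\Omega'\cong\Omega$ by Lemma \ref{l.fibration}.
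\end{proof}

\section{Quadric threefolds and unbalanced scrolls}\label{s.quadric}

In this section $X=X^1(m)$, and we keep Notation \ref{n.family}. By Lemma \ref{l.fibration}, there is a dense Zariski open subset $X_0^\circ\subset X_0$ over which the spaces $\sK_x$ form a smooth family of scrolls of constant type
\begin{equation}\label{e.scroll}
\sK_x\cong\BP\big(\sO(-a_1)\oplus\cdots\oplus\sO(-a_m)\big),\qquad a_i\geq1,\quad\sum a_i=2m-1.
\end{equation}
Our goal is to show that the type is $(1,2,\ldots,2)$.

\begin{definition}\label{d.cones}
Let $x\in X_0^\circ$, and embed $\sK_x$ by the complete system $|\xi|$. The following terms are used in the same way for $o\in X$.
\begin{itemize}
\item[(i)] A section of $\sK_x\to\BP^1$ of degree one (resp.\ two) is a {\em transversal line} (resp.\ {\em transversal conic}).
\item[(ii)] A morphism from an embedded projective variety to $X_0$ is {\em linear} if it pulls $L$ back to $\sO(1)$.
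\item[(iii)] For a subvariety $\Sigma\subset\sK_x$, let $C(\Sigma)$ be the projective cone over $\Sigma$. The universal family of lines over $\sK_x$ is $\BP(\sO\oplus\xi^{-1})$, because $H^1(\sK_x,\xi)=0$. So evaluation defines a linear morphism $C(\Sigma)\to X_0$ sending the vertex to $x$.
\item[(iv)] Let $\Lambda\subset H_6(X_0,\Q)$ be the image of $H_4(\sK_x,\Q)$ under the correspondence given by the universal family, which sends $[\Sigma]$ to the image of $[C(\Sigma)]$.
\end{itemize}
\end{definition}

The spaces $\sK_x$ vary in smooth families over $X_0^\circ$ and along $\sigma$. Hence $\Lambda$ is independent of $x\in X_0^\circ$, and it coincides with the subspace defined in the same way in $H_6(X,\Q)$.

If $f:P\to X_0$ is linear and $f(q)\in X_0^\circ$, then the variety of lines of $P$ through $q$ maps to $\sK_{f(q)}$, and $\xi$ pulls back to $\sO(1)$. In particular,
\begin{equation}\label{e.cone}
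f_*[P]\in\Lambda\quad\mbox{if $P$ is a three-dimensional cone with vertex $q$.}
\end{equation}

\begin{lemma}\label{l.class}
Every transversal conic $\gamma\subset\sK_o$ is the set of lines through $o$ on a smooth quadric threefold $Q\subset X$ with $[Q]\notin\Lambda$.
\end{lemma}

\begin{proof}
Put $k=m-1$. Transversal conics correspond to nowhere vanishing sections of $\sO(1)\oplus\sO^k$, and the automorphisms of this bundle act transitively on such sections. By Lemma \ref{l.horoflat}, it is enough to treat one conic.

We have $Y=\OG(k,2k+3)$. Let $E_k$ be the isotropic subspace corresponding to $o$, so that $W=E_k^*$. The line of $Y$ tangent to $v^2\otimes w$ consists of the subspaces lying between $\ker w$ and a maximal isotropic subspace $E_{k+1}\supset E_k$ determined by $v$. For fixed $w$, the isotropic subspaces containing $\ker w$ form a smooth quadric threefold $Q\subset Y$. Its lines through $o$ form the transversal conic $\{[v^2\otimes w]\}$.

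The space $H_4(\sK_o,\Q)$ has a basis consisting of a plane $\Pi$ in a fiber and the surface $\Sigma=\{[v^2\otimes w]\mid w\in W_2\}$, where $W_2\subset W$ has dimension two. Suppose that
\begin{equation}\label{e.relation}
[Q]=a[C(\Sigma)]+b[C(\Pi)],\qquad a,b\in\Q.
\end{equation}
The open set $X\setminus Z$ retracts onto $Y$, and $Z$ has codimension $m$ and no homology in odd degrees. So $H_6(Y)\to H_6(X)$ is injective. Let $c_i$ be the Chern classes of the dual tautological bundle on $Y$. The subspaces parametrized by $Q$ (resp.\ $C(\Sigma)$) contain a fixed subspace of dimension $k-1$ (resp.\ $k-2$). Hence $c_2$ and $c_3$ vanish on $Q$, and $c_3$ vanishes on $C(\Sigma)$.

We claim that $b=0$. If $m\geq4$, take $\Pi\subset S'$. Then $C(\Pi)\subset Y$ is the $\BP^3$ of subspaces lying between fixed subspaces of dimensions $k-3$ and $k+1$. On it $c_3=1$, which gives the claim. If $m=3$, intersect (\ref{e.relation}) with $Z$, which is disjoint from $Q$ and $C(\Sigma)$. The space $C(\Pi)\cong\BP^3$ has a hyperplane contained in $Y$, so it meets $Z$ in a finite set. This set is not empty, since $C(\Pi)$ contains the closure of a line in the fiber $V$. So $Z\cdot C(\Pi)>0$, and again $b=0$.

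On the $\BP^1$-bundle over $\Sigma=\BP V\times\BP W_2$ which resolves $C(\Sigma)$, we have $c_2=\eta(L-\eta)$, where $\eta$ is the class of a point of $\BP W_2$. Therefore $c_2\cdot L\cdot C(\Sigma)=\eta\cdot\xi\cdot\Sigma=2$. This forces $a=0$ in (\ref{e.relation}), which is absurd.
\end{proof}

\begin{lemma}\label{l.limit}
Let $\sY\to T$ be a projective morphism to a smooth curve, with a relatively ample line bundle $L$. Let $\sQ^\circ$ be a family of normal quadric threefolds over a dense Zariski open subset of $T$, with a $T$-morphism to $\sY$ which pulls $L$ back to $\sO(1)$ on each fiber. After a finite base change, $\sQ^\circ$ extends to a family $\sQ\to T$ of reduced quadric threefolds, with a finite morphism $\sQ\to\sY$ having the same property.
\end{lemma}

\begin{proof}
Let $\sQ$ be the normalization of $\sY$ in $\sQ^\circ$. After a finite base change and another normalization, all fibers are reduced. A special fiber $Q_0$ has degree two, and the sections of $L$ on $Q_0$ which extend to nearby fibers form a space $H$ of dimension five. If $Q_0$ is irreducible, Fujita's inequality shows that its normalization is a quadric and that $H$ is the complete linear system on it.

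Otherwise $Q_0$ has two components of degree one. They meet along a surface, as one sees by cutting with two general very ample divisors and applying Zariski's connectedness theorem. On a component of degree one, a section of $L$ vanishing along a given surface is unique up to a scalar. So the restriction of $H$ to either component has a kernel of dimension at most one. By Fujita's inequality, both components have normalization $\BP^3$, and $H$ maps them birationally onto two distinct hyperplanes of $\BP^4$.

In both cases $H$ has no base point. Locally over $T$, we obtain a finite birational morphism from $\sQ$ onto a family of reduced quadrics in $\BP^4\times T$. The latter is a hypersurface which is regular in codimension one, hence normal. So the morphism is an isomorphism.
\end{proof}

\begin{proposition}\label{p.balanced}
The scroll {\rm (\ref{e.scroll})} has type $(1,2,\ldots,2)$.
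\end{proposition}

\begin{proof}
Suppose not. Let $r$ and $s$ be the numbers of indices with $a_i=1$ and $a_i=2$, respectively. From $\sum(a_i-2)=-1$, we see that some $a_i$ is at least $3$ and
$$r\geq2,\qquad r+s\leq m-1.$$
For $x\in X_0^\circ$, let $\sK'_x=\BP(\sO(-1)^r)=\BP^1\times\BP^{r-1}\subset\sK_x$. The transversal lines are exactly the curves $\BP^1\times\{{\rm pt}\}$ in $\sK'_x$. A transversal conic is given by $r$ linear forms and $s$ constants without a common zero. If it meets $\sK'_x$, the constants vanish, and the linear forms map $\BP^1$ isomorphically onto a line of $\BP^{r-1}$. Thus we have the following.
\begin{itemize}
\item[$(*)$] A transversal conic which meets $\sK'_x$ is a hyperplane section of a unique quadric surface $\BP^1\times\BP^1\subset\sK'_x$.
\end{itemize}

{\em Step 1. A smooth quadric in the limit.} The direct image of $\sE(2)$ on $T$ is locally free of rank $m+1$. Its fiber at $0$ is a subspace of
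$$H^0(\BP^1,\sE_0(2))=(\C^2\otimes\C^r)\oplus\C^s,$$
which meets $\C^2\otimes\C^r$ in dimension at least $m+1-s\geq r+2$. A linear space of tensors of rank at most one in $\C^2\otimes\C^r$ has dimension at most $r$. So our subspace contains a tensor of rank two. Extending it, we get a family of transversal conics $\gamma_t\subset K_t$ with $\gamma_0\subset\sK'_x$.

For $t\neq0$, let $Q_t\subset X_t$ be a quadric given by Lemma \ref{l.class} for $\gamma_t$. Using the relative Hilbert scheme and a base change, we choose these in an algebraic family. Lemma \ref{l.limit} extends it to a finite morphism $\sQ\to\sX$. Its special fiber is a linear morphism $f:Q_0\to X_0$ from a reduced quadric, with
\begin{equation}\label{e.notin}
f_*[Q_0]\notin\Lambda.
\end{equation}
The cones $C(\gamma_t)$ form a family with normal total space. Its map to $\sX$ lifts to $\sQ$ for $t\neq0$, hence everywhere, because $\sQ\to\sX$ is finite. Let $q\in Q_0$ be the image of the vertex, so that $f(q)=x$. Then the inclusion $\gamma_0\subset\sK_x$ factors through the variety $G_q$ of lines of $Q_0$ through $q$.

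By (\ref{e.cone}) and (\ref{e.notin}), the point $q$ is a smooth point of $Q_0$. So $G_q$ lies in a plane. It is not the whole plane, since $\BP^2$ would be mapped into a fiber of $\sK_x\to\BP^1$. So $G_q$ is a conic. The map $\gamma_0\to G_q$ is injective and preserves degrees, hence this conic is smooth. It follows that $Q_0$ is smooth.

{\em Step 2. A family of quadric cones along a line.} Fix a line $\ell\subset Q_0$ through $q$. It defines a point $[\ell]\in\gamma_0\subset\sK'_x$. Let $P'\cong\BP^2$ be the cone over the transversal line through $[\ell]$, and let $P\cong\BP^m$ be the cone over the fiber through $[\ell]$. Both contain $\ell$, and their linear morphisms to $X_0$ agree with $f$ on $\ell$.

For all but finitely many $w\in\ell$, we have $f(w)\in X_0^\circ$. The lines through $w$ in $Q_0$, in $P'$ and in $P$ give respectively a curve $\gamma_w$, a curve $\alpha_w$ and a fiber of the scroll $\sK_{f(w)}$. All three pass through $[\ell]$. The degrees of the two curves with respect to $\xi$ and $h$ do not depend on $w$. So $\gamma_w$ is a transversal conic and $\alpha_w$ is a transversal line. In particular $[\ell]\in\sK'_{f(w)}$. By $(*)$, the conic $\gamma_w$ lies on a unique quadric surface $\Sigma_w\subset\sK'_{f(w)}$. The two lines of $\Sigma_w$ through $[\ell]$ are $\alpha_w$ and a line $\beta_w$ in the fiber. On the quadric threefold $C(\Sigma_w)$, both
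\begin{equation}\label{e.sections}
C(\gamma_w)\qquad\mbox{and}\qquad C(\alpha_w)+C(\beta_w)
\end{equation}
are hyperplane sections.

By Lemma \ref{l.limit}, there is a smooth projective curve $T'$, with a finite morphism $T'\to\ell$ of some degree $d$, over which the cones $C(\Sigma_w)$ extend to a family $\sR\to T'$ of reduced quadrics. It comes with a morphism $g:\sR\to X_0$ which is linear on each fiber. Let $\Gamma$, $\sA$ and $\sB$ be the prime divisors on $\sR$ swept out by $C(\gamma_w)$, $C(\alpha_w)$ and $C(\beta_w)$. By (\ref{e.sections}), there is a linear equivalence
\begin{equation}\label{e.equiv}
\Gamma\sim\sA+\sB+F,
\end{equation}
where $F$ is an integral combination of components of fibers.

{\em Step 3. The homology classes.} The cones $C(\gamma_w)$ are the tangent hyperplane sections of $Q_0$ at the points of $\ell$, and these form a pencil. Hence $g_*[\Gamma]=d\,f_*[Q_0]$.

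The restriction of $g$ to $\sA$ factors rationally through the plane $P'$, so $g_*[\sA]=0$. The restriction to $\sB$ factors rationally through $P$. So $g_*[\sB]$ is a multiple of the class of a linear $\BP^3\subset P$ through $q$, and lies in $\Lambda$.

Each fiber of $\sR$ is homologous to a general fiber $C(\Sigma_w)$, so its class maps into $\Lambda$. A reducible fiber consists of two copies of $\BP^3$. The image of a general fiber contains $f(\ell)$, hence the image of every fiber contains $x$. By (\ref{e.cone}), the class of one of the two components maps into $\Lambda$, and then so does the class of the other. Thus $g_*[F]\in\Lambda$.

Now (\ref{e.equiv}) gives $f_*[Q_0]\in\Lambda$, contrary to (\ref{e.notin}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.vmrt}]
By Propositions \ref{p.F4} and \ref{p.balanced}, we have $(\sK_x,\xi)\cong(S,\sO(1))$ for general $x\in X_0$. Lemma \ref{l.symbol} allows us to apply Lemma \ref{l.projection}, which gives the theorem.
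\end{proof}

\section{Infinitesimal symmetries of the flat model of $X^6$}\label{s.flat}

We use Notation \ref{n.E6}, with $S=\BP A^*\times\Omega$.

\begin{definition}\label{d.flat}
Let $\theta^\flat\in J^*$ be a form which vanishes on $J_0$, $J_2$ and $J_3$ and has kernel $R$ on $J_1$. Put $H^\flat=H_{\theta^\flat}$ and $\BL^\flat=\BL_{\theta^\flat}$. Let
$$\fn=(A^*\otimes R)\oplus\fg_{-2},\qquad N=\exp\fn.$$
\end{definition}

\begin{lemma}\label{l.flat}
The scheme $\BL^\flat$ is an integral singular variety with the same Hilbert polynomial as $X^6$. The group $N$ is isomorphic to $N(S)$ and acts on $\BL^\flat$. The orbit of $[A]$ is an open subset isomorphic to $N$, and the lines of $\BL^\flat$ meeting it are the closures of the cosets $g\exp(\C\alpha)$ with $g\in N$ and $0\neq\alpha\in\w S$.
\end{lemma}

\begin{proof}
Recall that $E_6$ has three orbits on $\BP J^*$. The secant variety of the closed orbit is the cubic hypersurface dual to $\OP$, and its points outside the closed orbit are the hyperplanes tangent to $\OP$ at exactly one point (\cite{Za93}). The form $\theta^\flat$ is a sum of two weight vectors, so it lies on this cubic. The points of the closed orbit in $\BP J_1^*$ form closed orbits of ${\rm SL}(B)$, so they are skew forms of rank two. Hence $\theta^\flat$ is not in the closed orbit, and $H^\flat$ has exactly one singular point.

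The normal bundle in $\OP$ of a line $\ell\subset H^\flat$ is globally generated. So the map induced by ${\rm d}\theta^\flat$ from its sections to $H^0(\ell,\sO(1))$ is surjective exactly when $H^\flat$ is smooth along $\ell$. Thus $\BL^\flat$ fails to be smooth of dimension $23$ precisely on the $10$-dimensional set of lines through the singular point. It is therefore a singular, normal local complete intersection of dimension $23$, and a flat limit of the general $\BL_\theta$. In particular it is connected, hence integral.

The algebra $\fn$ annihilates $\theta^\flat$. For $u\in\fg_{-1}$, $z\in\fg_{-2}$ and $a\in A$, we have $\theta^\flat(\exp(u+z)a)=\theta^\flat(ua)$. So $\BL^\flat$ meets the open cell $\exp(\fg_{-1}\oplus\fg_{-2})\cdot[A]$ of $\BL$ exactly in $N\cdot[A]$. The description of the lines follows from Notation \ref{n.E6} by translation. Finally, $\fn$ is generated by $A^*\otimes R$, because no Pl\"ucker quadric vanishes on a hyperplane. It satisfies the relations of $\fm(S)$ and has dimension $23$. So $\fn\cong\fm(S)$ by Lemma \ref{l.symbol}.
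\end{proof}

\begin{proposition}\label{p.53}
We have $\dim\ff(S)\leq53$.
\end{proposition}

\begin{proof}
Let $\sU=N\times\BP A$ be the tautological family of lines, with the evaluation map $\mu:\sU\to H^\flat$ given by $\mu(g,[a])=[ga]$. It is a submersion to the smooth locus of $H^\flat$, and $\ker{\rm d}\mu$ at $(g,[a])$ is the left translate of $a^\perp\otimes R$.

The factor $\BP A=\BP A^*$ parametrizes the fibers $\{\lambda\}\times\Omega$ of $S$. So every $v\in\ff(S)$ lifts naturally to a vector field on $\sU$. The lift preserves the fibration $\sU\to N$ and the distribution $\sJ$ of rank $10$ formed by the vectors projecting into $a^\perp\otimes R$. In terms of an affine coordinate $t$ on $\BP A^*$ and the left invariant fields $e_r,f_r$ from the proof of Lemma \ref{l.symbol}, this distribution is spanned by $\partial_t$ and the fields $e_r+tf_r$. A complement to $\partial_t$ in $\sJ$ is spanned by fields $e_r+tf_r+\phi(r)\partial_t$, where $\phi$ is a function with values in $R^*$. The bracket of two of these is
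$$\phi(r)f_s-\phi(s)f_r\quad\mbox{modulo }\sJ.$$
Hence $\ker{\rm d}\mu$, which corresponds to $\phi=0$, is the only integrable complement. It is therefore preserved by the lift of $v$.

Consequently $v$ descends to a germ $\bar v$ of vector field on $H^\flat$ at a fixed point $p\in\BP A$. The flow of $\bar v$ sends the lines of $H^\flat$ close to $\BP A$ to lines. The linear map $v\mapsto\bar v$ is injective, because the flow of $v$ fixes all these lines if $\bar v=0$.

Take $p$ to be the highest weight line. The open cell of $\OP$ centered at $p$ is a half-spin representation $\Delta$ of ${\rm Spin}_{10}$, and the lines of $\OP$ meeting it are the affine lines with directions in the spinor tenfold. As a graded piece of $J$, the space $\Delta$ contains $J_1$. So $\theta^\flat$ is a linear function on this cell. It is not a pure spinor, since it has rank four on $\wedge^2B$. Thus, near $p$, the variety $H^\flat$ is a vector space of dimension $15$, and the directions of its lines form the constant cone structure given by a smooth hyperplane section $\Theta\subset\BP^{14}$ of the spinor tenfold.

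The field $\bar v$ preserves an open part of this cone structure, hence all of it, as $\Theta$ is irreducible. So its Taylor components of degree $0,1,2,\ldots$ lie respectively in $\C^{15}$, in the Lie algebra of linear automorphisms of $\w\Theta$, and in the successive prolongations of that algebra. This algebra has dimension $31$ and its first prolongation has dimension $7$ (\cite[Section 3.3]{FH12}). The higher prolongations vanish (\cite[Theorem 1.1.2]{HM05}). Hence $\dim\ff(S)\leq15+31+7=53$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.aut}]
Since $S$ is smooth, the tangent map of $M$ at a general point is an embedding by Theorem \ref{t.known} (i). By Lemma \ref{l.symbol}, Proposition \ref{p.bound} applies to $M$. For $X=X^1(m)$ or $X^4$, its part (i) and Lemma \ref{l.horoflat} give
$$\dim\aut(M)\leq\dim\ff(S)\leq\dim\aut(X).$$

Let $X=X^6$, and suppose that $\dim\aut(M)>\dim\aut(X)\geq\dim F_4=52$. By Proposition \ref{p.53}, equality holds in Proposition \ref{p.bound} (i). By part (iii), we can identify the germ of $M$ at a general point $x$ with $(N,1)$ so that $\sC=\sC^S$ and $\aut(M)=\ff(S)$.

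The right invariant fields form a copy of $\fn$ in $\aut(M)$. It is the derived algebra of the solvable algebra $\C E\oplus\fn$, so it integrates to an algebraic action of the unipotent group $N$ on $M$. The stabilizer of $x$ is finite, hence trivial. Thus our identification extends to a Zariski open embedding $N\subset M$. Since $N\cong\C^{23}$, the complement is a divisor whose components freely generate $\Pic M$. So it is a prime divisor $D_\infty\in|L|$.

Next we determine the lines of $M$. The connected group ${\rm GL}(A^*)$ acts on $N$ by automorphisms preserving $\sC^S$, and its center acts by the dilations $\delta_s$. Its Lie algebra lies in $\ff(S)$, so the action extends to $M$. Let $\ell$ be the unique line of $M$ through $x$ tangent to $\alpha=\lambda\otimes w\in\w S$. It is invariant under the dilations, so
$$\ell\cap N=\{\exp(s\alpha+s^2z)\mid s\in\C\}\quad\mbox{for some }z\in\fg_{-2}.$$
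It is also invariant under the elements of ${\rm GL}(A^*)$ fixing $\lambda$, and these multiply $z$ by their determinant. Hence $z=0$. By translation, the lines of $M$ meeting $N$ are the closures of the cosets $g\exp(\C\alpha)$, exactly as for $\BL^\flat$.

A general line meets $D_\infty$ transversally at one point, and it avoids any given subvariety of codimension two (\cite[II.3.7]{Ko96}). So $H^0(M,L^k)$ is the space of polynomial functions on $N$ of degree at most $k$ on each of these cosets. By Lemma \ref{l.flat}, a section of $\sO_{\BL^\flat}(k)$, divided by the $k$-th power of the Pl\"ucker coordinate defining the open cell, is such a function. As $\BL^\flat$ is integral, we obtain an injective homomorphism of graded rings
$$\bigoplus_{k\geq0}H^0(\BL^\flat,\sO(k))\ \longrightarrow\ \bigoplus_{k\geq0}H^0(M,L^k).$$
Both varieties have the Hilbert polynomial of $X^6$, so it is bijective in large degrees. Therefore $M\cong\BL^\flat$. This is impossible, because $\BL^\flat$ is singular.
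\end{proof}

\begin{thebibliography}{BFM20}

\bibitem[BFM20]{BFM20} C. Bai, B. Fu and L. Manivel, On Fano complete intersections in rational homogeneous varieties, Math. Z. 295 (2020).

\bibitem[Be96]{Be96} A. Bella\"iche, The tangent space in sub-Riemannian geometry, in {\em Sub-Riemannian geometry}, Progr. Math. 144, Birkh\"auser, 1996.

\bibitem[FH12]{FH12} B. Fu and J.-M. Hwang, Classification of non-degenerate projective varieties with non-zero prolongation and application to target rigidity, Invent. Math. 189 (2012).

\bibitem[Fu87]{Fu87} T. Fujita, On polarized manifolds whose adjoint bundles are not semipositive, in {\em Algebraic geometry, Sendai, 1985}, Adv. Stud. Pure Math. 10, 1987.

\bibitem[Fu90]{Fu90} T. Fujita, {\em Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, 1990.

\bibitem[HK25]{HK25} J. Hong and S.-Y. Kim, Characterizations of smooth projective horospherical varieties of Picard number one, Selecta Math. 31 (2025), Paper 12.

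\bibitem[Hw01]{Hw01} J.-M. Hwang, Geometry of minimal rational curves on Fano manifolds, ICTP Lect. Notes 6, 2001.

\bibitem[HL21]{HL21} J.-M. Hwang and Q. Li, Characterizing symplectic Grassmannians by varieties of minimal rational tangents, J. Differential Geom. 119 (2021).

\bibitem[HL24]{HL24} J.-M. Hwang and Q. Li, Recognizing the $G_2$-horospherical manifold of Picard number 1 by varieties of minimal rational tangents, Transform. Groups 29 (2024).

\bibitem[HL26]{HL26} J.-M. Hwang and Q. Li, Fundamental forms and infinitesimal symmetries of projective varieties, arXiv preprint, 2026.

\bibitem[HM98]{HM98} J.-M. Hwang and N. Mok, Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation, Invent. Math. 131 (1998).

\bibitem[HM99]{HM99} J.-M. Hwang and N. Mok, Varieties of minimal rational tangents on uniruled projective manifolds, in {\em Several complex variables}, MSRI Publ. 37, 1999.

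\bibitem[HM01]{HM01} J.-M. Hwang and N. Mok, Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1, J. Math. Pures Appl. 80 (2001).

\bibitem[HM02]{HM02} J.-M. Hwang and N. Mok, Deformation rigidity of the rational homogeneous space associated to a long simple root, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem[HM04]{HM04} J.-M. Hwang and N. Mok, Birationality of the tangent map for minimal rational curves, Asian J. Math. 8 (2004).

\bibitem[HM05]{HM05} J.-M. Hwang and N. Mok, Prolongations of infinitesimal linear automorphisms of projective varieties and rigidity of rational homogeneous spaces of Picard number 1 under K\"ahler deformation, Invent. Math. 160 (2005).

\bibitem[Ke02]{Ke02} S. Kebekus, Families of singular rational curves, J. Algebraic Geom. 11 (2002).

\bibitem[Ki17]{Ki17} S.-Y. Kim, Geometric structures modeled on smooth projective horospherical varieties of Picard number one, Transform. Groups 22 (2017).

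\bibitem[Ko96]{Ko96} J. Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ku18]{Ku18} A. Kuznetsov, On linear sections of the spinor tenfold, I, Izv. Math. 82 (2018).

\bibitem[LM03]{LM03} J. M. Landsberg and L. Manivel, On the projective geometry of rational homogeneous varieties, Comment. Math. Helv. 78 (2003).

\bibitem[Me99]{Me99} M. Mella, Existence of good divisors on Mukai varieties, J. Algebraic Geom. 8 (1999).

\bibitem[Mu89]{Mu89} S. Mukai, Biregular classification of Fano 3-folds and Fano manifolds of coindex 3, Proc. Nat. Acad. Sci. U.S.A. 86 (1989).

\bibitem[Pk16]{Pk16} K.-D. Park, Deformation rigidity of odd Lagrangian Grassmannians, J. Korean Math. Soc. 53 (2016).

\bibitem[Pa09]{Pa09} B. Pasquier, On some smooth projective two-orbit varieties with Picard number 1, Math. Ann. 344 (2009).

\bibitem[PP10]{PP10} B. Pasquier and N. Perrin, Local rigidity of quasi-regular varieties, Math. Z. 265 (2010).

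\bibitem[Ta70]{Ta70} N. Tanaka, On differential systems, graded Lie algebras and pseudo-groups, J. Math. Kyoto Univ. 10 (1970).

\bibitem[Wi91]{Wi91} J. A. Wi\'sniewski, On contractions of extremal rays of Fano manifolds, J. Reine Angew. Math. 417 (1991).

\bibitem[Za93]{Za93} F. L. Zak, {\em Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
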